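\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\arraystretch}{1.3}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathscr}
\newcommand{\ul}{\underline}
\newcommand{\orul}[1]{\underline{\vec{#1}}}
\newcommand{\Gmax}{\mc G^{\max}}
\newcommand{\de}{\mathrm d}
\newcommand{\dde}{\mathsf d}
\newcommand{\De}{\mathsf D}
\newcommand{\LX}{\mathsf L_2(X)}
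\newcommand{\HX}{\mathsf H^1_{\max}(X)}
\newcommand{\lE}{\ell_2(E)}
\newcommand{\tint}{{\textstyle\int}}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\set}[2]{\{\,#1\mid #2\,\}}

\begin{document}

\title[A short proof of the index theorem for graphs]
{A short proof of the index theorem for discrete and metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The purpose of this note is to give a short proof of Post's theorem
  comparing the kernels and indices of Dirac operators on discrete and
  metric graphs. We bring the five metric operators of that theorem into
  a common normal form, in which harmonic $0$-forms and harmonic
  $1$-forms solve vertex equations of the same shape. Solving this
  equation once gives all kernel isomorphisms, and one dimension count
  gives all index formulas. For infinite graphs, the argument determines
  exactly when the comparison map is onto. Examples show that a lower
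  bound on the edge lengths, as originally assumed, is not sufficient.
\end{abstract}

\maketitle

\section{Introduction}

A Laplacian on a metric graph with non-negative vertex conditions can be
written as $\de^*\de$ with a first order operator $\de$, provided that
the spaces of forms may be enlarged by components sitting at the
vertices. Post~\cite{P09} introduced five such ``exterior derivatives''
together with discrete counterparts. His main
theorem~\cite[Thm.~6.1]{P09}\footnote{All references to~\cite{P09},
including our correction, concern the arXiv version of August 2007.}
states that an explicit bounded map $\Phi$ identifies the kernels of the
metric and the discrete Dirac operator degree by degree, and it gives
their common index.

The original proof has three parts. The adjoint derivatives and their
domains are determined first \cite[Lem.~3.3 and~5.15]{P09}. The
bijectivity of $\Phi$ is then checked case by case, one of the five cases
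being written out. The index comes from a separate discrete theorem
\cite[Thm.~4.6]{P09}, which rests on a homotopy of vertex spaces, the
stability of the Fredholm index and an induction (see also the
survey~\cite{P07}).

Here we treat all five cases, and both degrees, by a single argument
(cf.\ Theorem~\ref{thm:index}). The domain of $\de^*$ is never needed,
the case distinction is replaced by one remark on linear equations
(Lemma~\ref{lem:elim}), and the rank--nullity formula takes the place of
Fredholm theory. No result of~\cite{P09} is used.

One point of the statement has to be corrected. In~\cite{P09}, the kernel
isomorphism is asserted also for infinite graphs, assuming only a lower
bound on the edge lengths. In this generality it is false
(Example~\ref{ex:counter}). Under that same assumption we show that
$\Phi$ is injective on the kernel and we compute its image, so that we
obtain the isomorphism in every instance in which it holds. These include
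all finite graphs, with no additional hypothesis.

Let us mention the closest related work. For finite graphs without
enlarged spaces, short proofs of the index formula were given by Fulling,
Kuchment and Wilson \cite[Thm.~14]{FKW07}, using compact perturbations,
and by Richtsfeld \cite[Thm.~3.5]{R24}, using additivity of the Fredholm
index. These two theorems allow more general differential expressions,
but they do not compare kernels with discrete ones. Bolte, Egger and
Steiner~\cite{BES15} treat arbitrary self-adjoint vertex conditions on
graphs with finitely many edges.

The map $\Phi$ and the use of edgewise constant zero modes are taken
from~\cite{P09}. Our splitting~\eqref{eq:split} of the boundary values
adds a fourth summand to the Dirichlet, Neumann and Robin parts
of~\cite{Ku04} and \cite[Thm.~2]{FKW07}. Intersections of vertex spaces
with symmetric and antisymmetric boundary values, as
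in~\eqref{eq:ker.discr}, appear in \cite[Sec.~3]{BES15}. What we add is
the normal form and the resulting symmetry between the two degrees.

After a motivating example and some abstract preliminaries, we fix the
discrete setting in Section~\ref{sec:discr} and introduce the normal form
in Section~\ref{sec:metric}. Section~\ref{sec:index} contains the
theorem, its proof and the counterexamples.

\subsection{The standard case}

Consider a finite graph, and let $\de f=f'$ act on continuous functions
which are $\mathsf H^1$ on each edge. The kernel of $\de$ consists of the
locally constant functions, as does the kernel of the coboundary operator
$\dde\colon\C^V\to\C^E$. A function $g$ orthogonal to $\ran\de$ is
constant on each edge, and for edgewise constant $g$ we have
\[
  \iprod{f'}{g}
  =\sum_{e\in E}\overline{\bigl(f(\partial_+e)-f(\partial_-e)\bigr)}\,g_e,
\]
where $\partial_\pm e$ are the endpoints of $e$. Hence $\de$ and $\dde$
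have isomorphic cokernels as well, and both have the index $|V|-|E|$ of
any linear map $\C^V\to\C^E$. In general there will be an additional
unknown at the vertices, which we have to eliminate.

\subsection{Supersymmetry}

Let $\de$ be a closed, densely defined operator from a Hilbert space
$\mc H_0$ (of \emph{$0$-forms}) to a Hilbert space $\mc H_1$ (of
\emph{$1$-forms}). Its \emph{Dirac operator} is $D(f,g):=(\de^*g,\de f)$
on $\dom\de\oplus\dom\de^*$. Thus
\[
  \ker D=\ker\de\oplus\ker\de^*,\qquad \ker\de^*=(\ran\de)^\perp.
\]
When $\ker D$ has finite dimension, the \emph{index} is
$\ind D:=\dim\ker\de-\dim\ker\de^*$. If $\mc H_0$ and $\mc H_1$ are
finite-dimensional, then
\begin{equation}
  \label{eq:rank}
  \ind D=(\dim\mc H_0-\rk\de)-(\dim\mc H_1-\rk\de)
        =\dim\mc H_0-\dim\mc H_1.
\end{equation}
The elimination announced above is the following observation.

\begin{lemma}
  \label{lem:elim}
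  Let $A\colon\mc A\to\mc H$ be a bounded operator between Hilbert
  spaces, $K$ the orthogonal projection onto $\ker A$, and
  $\mc N\subset\mc H$ a subspace orthogonal to $\ran A$. Given
  $x\in\mc H$, the condition $x+AF\in\mc N$ has a solution $F\in\mc A$
  iff $x\in\mc N+\ran A$. In this case, $K$ maps the set of solutions
  bijectively onto $\ker A$.
\end{lemma}
\begin{proof}
  The first assertion is clear. If $F$ is a solution, then $F+Z$ is a
  solution iff $AZ\in\mc N$, i.e., iff $Z\in\ker A$. For such $Z$ we have
  $K(F+Z)=KF+Z$.
\end{proof}

\section{Vertex spaces and discrete exterior derivatives}
\label{sec:discr}

Let $X=(V,E,\partial,\ell)$ be a finite or countable graph, possibly with
loops and multiple edges. The edge $e$ runs from $\partial_-e$ to
$\partial_+e$ and has length $\ell_e<\infty$. As in
\cite[Lem.~5.2]{P09}, we always assume that
\begin{equation}
  \label{eq:len}
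  \ell_e\ge\ell_0\quad\text{for all $e\in E$, where $0<\ell_0\le1$.}
\end{equation}
The \emph{maximal vertex space} is the Hilbert sum
$\Gmax:=\bigoplus_{e\in E}\C^2$. We write its elements as
$H=\{(H_e^-,H_e^+)\}_e$ and regard $H_e^\pm$ as a value at the vertex
$\partial_\pm e$. A \emph{vertex space} is a closed subspace of $\Gmax$.
We do not need it to be \emph{local}, i.e., a direct sum of spaces
belonging to the individual vertices. Orthogonal complements of vertex
spaces are taken in $\Gmax$.

The space $\lE$ carries the norm $\|\eta\|^2:=\sum_e|\eta_e|^2/\ell_e$,
and the \emph{discrete exterior derivative} is
\[
  \dde^{\max}\colon\Gmax\longrightarrow\lE,\qquad
  (\dde^{\max}H)_e:=H_e^+-H_e^-.
\]
It is bounded by virtue of~\eqref{eq:len}.

\section{Exterior derivatives on metric graphs}
\label{sec:metric}

\subsection{Evaluation and integration}

We set $\LX:=\bigoplus_e\mathsf L_2(0,\ell_e)$ and
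$\HX:=\bigoplus_e\mathsf H^1(0,\ell_e)$. The \emph{unoriented} and
\emph{oriented evaluation} of $f\in\HX$ are
\[
  \ul f:=\{(f_e(0),f_e(\ell_e))\}_e
  \quad\text{and}\quad
  \orul f:=\{(-f_e(0),f_e(\ell_e))\}_e.
\]
The next lemma is standard, as is the multiplier argument in its proof
(cf.\ \cite[Sec.~1.5.1]{G85}).

\begin{lemma}
  \label{lem:trace}
  The map $f\mapsto\ul f$ sends $\HX$ onto $\Gmax$, and
  \[
    \|\ul f\|^2\le\frac3{\ell_0}\bigl(\|f\|^2+\|f'\|^2\bigr).
  \]
\end{lemma}
\begin{proof}
  With $\chi(x):=2x/\ell_e-1$ we have
  \[
    |f_e(0)|^2+|f_e(\ell_e)|^2
    =\int_0^{\ell_e}\bigl(\chi|f_e|^2\bigr)'\,dx
    \le\frac2{\ell_e}\|f_e\|^2+2\|f_e\|\,\|f_e'\|,
  \]
  and the estimate follows by summing over $e$. A preimage of $H\in\Gmax$
  is given by $f_e(x):=H_e^-\varphi(x)+H_e^+\varphi(\ell_e-x)$, where
  $\varphi(x):=\max\{1-x/\ell_0,0\}$.
\end{proof}

For $g\in\LX$ we put $(\tint g)_e:=\int_0^{\ell_e}g_e\,dx$. By
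Cauchy--Schwarz, $\tint\colon\LX\to\lE$ is a contraction. Its restriction
to the space
\[
  \mc C:=\set{g\in\LX}{\text{each $g_e$ is constant}}\subset\HX
\]
is unitary, since there $(\tint g)_e=\ell_eg_e$. Moreover,
\begin{equation}
  \label{eq:pair}
  \iprod{\dde^{\max}H}{\tint g}=\iprod{H}{\orul g}
  \quad\text{and}\quad
  \iprod{f'}{g}=\iprod{\ul f}{\orul g}
  \qquad\text{for $g\in\mc C$,}
\end{equation}
where $H\in\Gmax$ and $f\in\HX$. Indeed, each side equals
$\sum_e\overline{(H_e^+-H_e^-)}\,g_e$, with $H=\ul f$ in the second
identity.

\subsection{A normal form}

\begin{definition}
  \label{def:normal}
  Let $\mc U$ be a vertex space and $\mc A_0$, $\mc A_1$ Hilbert spaces.
  Let $A_p\colon\mc A_p\to\Gmax$ be bounded operators with
  $\ran A_0\subset\mc U^\perp$ and $\ran A_1\subset\mc U$. The associated
  \emph{exterior derivative} from $\LX\oplus\mc A_0$ to
  $\LX\oplus\mc A_1$ is
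  \begin{gather*}
    \de(f,F):=(f',A_1^*\ul f),\\
    \dom\de:=\set{(f,F)\in\HX\oplus\mc A_0}{\ul f-A_0F\in\mc U}.
  \end{gather*}
\end{definition}

The operator $\de$ is closed, because convergence in its graph norm
implies convergence in $\HX\oplus\mc A_0$, and evaluation is continuous.
It is densely defined, because its domain contains $(f,0)$ for every test
function $f$ inside an edge and, by Lemma~\ref{lem:trace}, some pair
$(f,F)$ for every $F\in\mc A_0$. We denote its Dirac operator by $D$.

\begin{example}[The five cases]
  \label{ex:five}
  Let $\mc G$ be a vertex space with orthogonal projection $P$, and let
  $L\ge0$ be a bounded operator on $\mc G$. Write $R$ for $L^{1/2}$
  regarded as a map $\mc G\to\Gmax$, so that $R^*=L^{1/2}P$. The
  following choices give the five derivatives defined in
  \cite[Lem.~5.15]{P09}.\footnote{We correct two misprints there:
  in~(iv), the first component of $\de f$ is $f'$, and in~(v), the
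  additional space $\mc G$ belongs to the $1$-forms.} A dash means that
  $\mc A_p=0$.
  \begin{center}
    \small
    \begin{tabular}{rl|ccc|ll}
      & case & $\mc U$ & $A_0$ & $A_1$ & vertex condition
        & value of $\de$\\ \hline
      (i) & simple & $\mc G$ & -- & --
        & $\ul f\in\mc G$ & $f'$\\
      (ii) & $0$-enlarged & $0$ & $R$ & --
        & $\ul f=L^{1/2}F$ & $f'$\\
      (iii) & $0$-enlarged with projection & $\mc G^\perp$ & $R$ & --
        & $P\ul f=L^{1/2}F$ & $f'$\\
      (iv) & $1$-enlarged & $\Gmax$ & -- & $R$
        & none & $(f',L^{1/2}P\ul f)$\\
      (v) & $1$-enlarged with projection & $\mc G$ & -- & $R$
        & $\ul f\in\mc G$ & $(f',L^{1/2}\ul f)$
    \end{tabular}
  \end{center}
\end{example}

\section{Kernels and index formulas}
\label{sec:index}

\subsection{Comparison of the metric and the discrete kernel}

We set $\mc N_0:=\mc U\cap(\ran A_1)^\perp$ and
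$\mc N_1:=\mc U^\perp\cap(\ran A_0)^\perp$, so that
\begin{equation}
  \label{eq:split}
  \mc U=\mc N_0\oplus\overline{\ran A_1}
  \quad\text{and}\quad
  \mc U^\perp=\mc N_1\oplus\overline{\ran A_0}.
\end{equation}
The vertex space of the discrete operator is obtained by exchanging the
two ranges:
\[
  \mc W_p:=\mc N_p\oplus\overline{\ran A_p}\quad(p=0,1),
  \qquad\text{hence}\qquad \mc W_1=\mc W_0^\perp.
\]
Let $\De$ be the Dirac operator of
\[
  \dde\colon\mc W_0\oplus\ker A_0\longrightarrow\lE\oplus\ker A_1,
  \qquad \dde(H,F):=(\dde^{\max}H,0).
\]
Finally, let $Q$ and $K_p$ be the orthogonal projections onto $\mc W_0$
and $\ker A_p$. We define $\Phi:=\Phi_0\oplus\Phi_1$ on
$\dom D=\dom\de\oplus\dom\de^*$ by
\[
  \Phi_0(f,F):=(Q\ul f,K_0F)
  \quad\text{and}\quad
  \Phi_1(g,G):=(\tint g,K_1G).
\]
By construction, $\Phi$ preserves the degree of forms.

\begin{theorem}
  \label{thm:index}
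  Assume~\eqref{eq:len}, and let $\de$ be as in
  Definition~\ref{def:normal}.
  \begin{enumerate}
  \item\label{bound}
    With respect to the graph norm of $D$, we have
    $\|\Phi\|\le\sqrt{3/\ell_0}<2/\sqrt{\ell_0}$.
  \item\label{image}
    The map $\Phi$ sends $\ker D$ injectively into $\ker\De$, and
    \begin{equation}
      \label{eq:image}
      \begin{aligned}
        \Phi_0(\ker\de)
        &=\set{\ul f}{f\in\mc C,\ \ul f\in\mc N_0+\ran A_0}
          \oplus\ker A_0,\\
        \Phi_1(\ker\de^*)
        &=\set{\tint g}{g\in\mc C,\ \orul g\in\mc N_1+\ran A_1}
          \oplus\ker A_1.
      \end{aligned}
    \end{equation}
  \item\label{iso}
    Let $E$ be finite or, more generally, let $\sup_e\ell_e<\infty$ and
    let $A_0$, $A_1$ have closed range. Then
    $\Phi_0\colon\ker\de\to\ker\dde$ and
    $\Phi_1\colon\ker\de^*\to\ker\dde^*$ are isomorphisms. In particular,
    $\ind D=\ind\De$ whenever one side is defined.
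  \item\label{formula}
    If $E$ is finite and $\mc A_0$, $\mc A_1$ are finite-dimensional,
    then
    \[
      \ind D=\ind\De=\dim\mc U+\dim\mc A_0-\dim\mc A_1-|E|.
    \]
  \end{enumerate}
\end{theorem}

\begin{remark}
  In the situation of Example~\ref{ex:five}, put $\mc G_0:=\ker L$ and
  $\mc G_1:=\mc G\ominus\mc G_0$. Let $P_i$ and $P_i^\perp$ be the
  projections onto $\mc G_i$ and $\mc G_i^\perp$. Since $\ker R=\mc G_0$,
  $\overline{\ran R}=\mc G_1$ and $\dim\Gmax=2|E|$, we read off:
  \[
    \begin{array}{r|ccc|l|l}
      & \mc W_0 & \ker A_0 & \ker A_1 & \text{value of $\Phi$}
        & \text{index ($E$ finite)}\\ \hline
      \text{(i)} & \mc G & 0 & 0
        & (\ul f,\ \tint g) & \dim\mc G-|E|\\
      \text{(ii)} & \mc G_1 & \mc G_0 & 0
        & (P_1\ul f,\ P_0F,\ \tint g) & \dim\mc G-|E|\\
      \text{(iii)} & \mc G_0^\perp & \mc G_0 & 0
        & (P_0^\perp\ul f,\ P_0F,\ \tint g) & |E|\\
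      \text{(iv)} & \mc G_1^\perp & 0 & \mc G_0
        & (P_1^\perp\ul f,\ \tint g,\ P_0G) & |E|-\dim\mc G\\
      \text{(v)} & \mc G_0 & 0 & \mc G_0
        & (P_0\ul f,\ \tint g,\ P_0G) & -|E|
    \end{array}
  \]
  Up to the order of summands, these are exactly the discrete operators,
  the maps $\Phi$ and the indices of \cite[Thm.~6.1]{P09}. As
  $\ran L\subset\ran R\subset\overline{\ran L}$, the range of $R$ is
  closed if that of $L$ is.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
  \eqref{bound}~Since $Q$, $K_p$ and $\tint$ are contractions,
  Lemma~\ref{lem:trace} gives
  \[
    \|\Phi(f,F,g,G)\|^2
    \le\frac3{\ell_0}
    \bigl(\|f\|^2+\|f'\|^2+\|F\|^2+\|g\|^2+\|G\|^2\bigr).
  \]
  This proves the bound for the graph norm, and equally for the Sobolev
  norm.

  \eqref{image}~We claim that the two metric kernels have the same shape,
  namely
  \begin{equation}
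    \label{eq:ker.metric}
    \begin{aligned}
      \ker\de
      &=\set{(f,F)\in\mc C\oplus\mc A_0}{\ul f-A_0F\in\mc N_0},\\
      \ker\de^*
      &=\set{(g,G)\in\mc C\oplus\mc A_1}{\orul g+A_1G\in\mc N_1}.
    \end{aligned}
  \end{equation}
  By definition, $(f,F)\in\ker\de$ means that $f\in\mc C$,
  $\ul f-A_0F\in\mc U$ and $\ul f\perp\ran A_1$. This is the first line,
  because $A_0F\perp\ran A_1$. If $(g,G)\perp\ran\de$, then testing
  against $\de(f,0)=(f',0)$ with $f\in\mathsf C_c^\infty(0,\ell_e)$ shows
  that $g\in\mc C$. For $g\in\mc C$ and $(f,F)\in\dom\de$, we obtain
  from~\eqref{eq:pair} that
  \[
    \iprod{\de(f,F)}{(g,G)}=\iprod{\ul f}{\orul g+A_1G}.
  \]
  By Lemma~\ref{lem:trace}, $\ul f$ runs here through all of
  $\mc U+\ran A_0$, whose orthogonal complement is $\mc N_1$. This proves
  the second line.

  Now apply Lemma~\ref{lem:elim} to both lines, with
  $(x,A,\mc N)=(\ul f,-A_0,\mc N_0)$ and $(\orul g,A_1,\mc N_1)$. The
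  maps $f\mapsto\ul f$ and $g\mapsto\tint g$ are injective on $\mc C$,
  and $Q$ is the identity on $\mc N_0+\ran A_0$. Hence $\Phi$ is
  injective on $\ker D$ with image~\eqref{eq:image}. This image lies in
  $\ker\De$, since
  \begin{equation}
    \label{eq:ker.discr}
    \begin{aligned}
      \ker\dde&=\set{H\in\mc W_0}{H^+=H^-}\oplus\ker A_0,\\
      \ker\dde^*&=\set{\tint g}{g\in\mc C,\ \orul g\in\mc W_1}
        \oplus\ker A_1.
    \end{aligned}
  \end{equation}
  Here the second line follows from $\tint\mc C=\lE$, the first identity
  in~\eqref{eq:pair} and $\mc W_1=\mc W_0^\perp$.

  \eqref{iso}~If the ranges are closed, then $\mc N_p+\ran A_p=\mc W_p$.
  If the lengths are bounded, then every $H\in\Gmax$ with $H^+=H^-$
  equals $\ul f$ for some $f\in\mc C$. So the right-hand sides
  of~\eqref{eq:image} and~\eqref{eq:ker.discr} coincide. The inverse maps
  are bounded by the open mapping theorem.

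  \eqref{formula}~By~\eqref{eq:split} we have
  $\dim\mc W_0=\dim\mc U-\rk A_1+\rk A_0$. Therefore~\eqref{eq:rank}
  yields
  \begin{align*}
    \ind\De&=\dim\mc W_0+\dim\ker A_0-|E|-\dim\ker A_1\\
           &=\dim\mc U+\dim\mc A_0-\dim\mc A_1-|E|,
  \end{align*}
  and $\ind D=\ind\De$ by~\eqref{iso}.
\end{proof}

\subsection{Infinite graphs}

Formulas~\eqref{eq:image} and~\eqref{eq:ker.discr} use only the lower
bound~\eqref{eq:len}. Comparing them, we see that
$\Phi\colon\ker D\to\ker\De$ is an isomorphism \emph{if and only if} both
of the following conditions hold:
\begin{itemize}
\item every $H\in\mc W_0$ with $H^+=H^-$ satisfies
  $\sum_e\ell_e|H_e^+|^2<\infty$ and $H\in\mc N_0+\ran A_0$;
\item every $g\in\mc C$ with $\orul g\in\mc W_1$ satisfies
  $\orul g\in\mc N_1+\ran A_1$.
\end{itemize}
We finish by showing that neither the bound on the lengths nor the closed
range condition can be omitted from Theorem~\ref{thm:index}\,\eqref{iso},
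even if $\Phi$ is replaced by another map.

\begin{example}
  \label{ex:counter}
  Let $X$ be the half-line with edges $n=0,1,2,\dots$ running from $v_n$
  to $v_{n+1}$, and consider the local vertex space
  \[
    \mc G:=\set{H\in\Gmax}{H_n^+=2H_{n+1}^-\text{ for all }n\ge0}.
  \]
  In both situations below, $\dde$ is the restriction of $\dde^{\max}$ to
  $\mc W_0=\mc G$. Its kernel is spanned by the vector $H$ with
  $H_n^\pm=2^{-n}$. For $g\in\mc C$, the condition $\orul g\perp\mc G$
  means $g_0=0$ and $g_{n+1}=2g_n$, so $\ker\dde^*=0$.
  \begin{enumerate}
  \item \textbf{Unbounded lengths:} Take the simple case~(i) with
    $\ell_n=4^n$. Then $\sum_n\ell_n|H_n^+|^2=\infty$.
  \item \textbf{Non-closed range:} Take the $0$-enlarged case~(ii) with
    $\ell_n=1$, and let $L$ multiply the values at $v_n$ by $4^{-n}$.
    Then $\mc G_0=0$ and $\mc N_0=0$. A solution of $L^{1/2}F=H$ would
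    have $F_n^-=1$ for all $n$, so $H\notin\ran A_0$.
  \end{enumerate}
  In either situation $H\notin\Phi_0(\ker\de)$, and
  Theorem~\ref{thm:index}\,\eqref{image} gives $\ker D=0$. On the other
  hand $\dim\ker\De=1$, and $\ind D=0\ne1=\ind\De$.
\end{example}

\end{document}
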